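\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{A short proof of Rojtman's theorem\\ for normal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Geisser's theorem that, for a normal scheme over
an algebraically closed field, the albanese map on Suslin homology is
bijective on torsion. An elementary argument with curves shows that the
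statement descends along every proper surjection onto a normal variety,
so a single alteration reduces it to the smooth case. The $p$-part in
characteristic $p$ is obtained without resolution of singularities.
\end{abstract}

\section{Introduction}
The theorem of Abel and Jacobi, extended to open curves by Rosenlicht
\cite{ros}, identifies the classes of zero-cycles of degree $0$ on a smooth
curve over an algebraically closed field $k$ with the points of a
semi-abelian variety. For a variety $X$ of any dimension one has the map
$$\alb_X: H_0^S(X,\Z)^0\to \Alb_X(k)$$
from the degree $0$ part of Suslin homology to Serre's albanese variety
\cite{serre}. Mumford \cite{mumford} showed that it need not be injective,
even for smooth projective surfaces. For smooth projective $X$ it is
nevertheless bijective on torsion, by Rojtman \cite{rojtman} (see also
Bloch \cite{bloch}) and, at the characteristic, Milne \cite{milne}.

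Spiess and Szamuely \cite{ss} proved the same for open subschemes of smooth
projective varieties, away from the characteristic $p$. The $p$-part was
added by Geisser \cite{gsuslin} under resolution of singularities, and by
Ghosh and Krishna \cite[Thm.~1.7]{gk} without it. Normal schemes were treated
by Geisser \cite{gduality} in the projective case, by Barbieri-Viale and Kahn
\cite{bvk} in characteristic $0$, and by Geisser \cite{geisser} in general.
Our aim is a simpler proof of this last result.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and
$X$ a normal, separated $k$-scheme of finite type. For every prime $l$,
including $l=p$, we have
\begin{equation}\tag{$R_l$}
\alb_X: H_0^S(X,\Z)[l]\stackrel{\sim}{\longrightarrow}\Alb_X(k)[l]
\quad\text{and}\quad H_1^S(X,\Z)\otimes\Q_l/\Z_l=0.
\end{equation}
\end{theorem}

Here $[l]$ denotes $l$-power torsion. This is \cite[Thm.~1.1]{geisser},
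except that the case $l=p$ is proved there under resolution of
singularities. We deduce it from the following descent statement.

\begin{theorem}\label{descent}
Let $f:Y\to X$ be a proper surjective morphism of varieties over $k$ with $X$
normal, and let $l$ be any prime. If $(R_l)$ holds for $Y$, then it holds
for $X$.
\end{theorem}

The idea is to study the zero-cycles on $Y$ whose push-forward to $X$ is
zero. Since $X$ is normal, a subgroup of finite index of them comes from
cycles of degree $0$ on curves in $Y\times_XY$. Using the divisibility of
the Jacobians of these curves, we show that the obstruction to $(R_l)$ is
both finite and divisible.

The plan of comparing $X$ with a smooth cover is that of \cite{geisser}, and
as there, the smooth case is an input. In \cite{geisser} the Suslin homology
of $X$ is computed from a hypercover. This requires Gabber's alterations of
degree prime to $l$ (or resolutions, if $l=p$), a descent theorem for Suslin
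homology, simplicial albanese schemes, and the \'etale cohomology of
simplicial schemes. None of these is needed for Theorem \ref{descent}, whose
proof works directly with chains of degree $0$ and $1$. Since the degree of
$f$ plays no role, one alteration in the sense of de Jong serves for all
primes. On the other hand, hypercovers also give information about non-normal
schemes, which we do not recover.

\medskip
Notation: The field $k$ is algebraically closed. A variety is an integral
separated $k$-scheme of finite type, and a {\it curve} is a smooth variety of
dimension $1$, not necessarily proper. Points are closed points unless we say
otherwise. We fix a prime $l$ and put $\Lambda=\Q_l/\Z_l$. We often use that
$M\otimes\Lambda=0$ if the abelian group $M$ is torsion or divisible.

\section{The Albanese map}
Let $X$ be a variety. We write $S_*(X)$ for its Suslin complex, so $S_i(X)$ is
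free on the integral closed subschemes of $X\times\Delta^i$ that are finite
and surjective over $\Delta^i$. Push-forward of cycles makes it a covariant
functor. The group $S_0(X)$ consists of the zero-cycles, and a superscript $0$
indicates degree $0$.

Let $u_X:X\to\Alb_X$ be the universal morphism to a semi-abelian variety
sending a chosen base point to $0$. Its linear extension induces $\alb_X$
\cite[Lemma 3.1]{ss}, which is functorial and independent of the base point.
Put $T(X)=H_1(S_*(X)\otimes\Lambda)$. The universal coefficient sequence reads
\begin{equation}\label{uct}
0\to H_1^S(X,\Z)\otimes\Lambda\to T(X)
\stackrel{\beta_X}{\longrightarrow}H_0^S(X,\Z)[l]\to 0 .
\end{equation}
Torsion classes have degree $0$, so we obtain a functorial map
$$a_X=\alb_X\circ\beta_X: T(X)\to \Alb_X(k)[l].$$
By \eqref{uct}, {\it $(R_l)$ holds for $X$ if and only if $a_X$ is bijective.}

We use three classical facts.
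\begin{itemize}
\item[(A)] Any two points of a variety lie in the image of a morphism from a
curve (normalize the irreducible curve of \cite[\S6, Lemma]{av}).
\item[(B)] Quotients and reduced connected closed subgroups of a semi-abelian
variety are semi-abelian, and its group of $k$-points is divisible.
\item[(C)] For a curve $C$, the map $\alb_C$ is an isomorphism
(\cite{ros}, \cite[Thm.~3.1]{sv}). In particular, $H_0^S(C,\Z)^0$ is divisible
and $a_C$ is surjective.
\end{itemize}

\begin{lemma}\label{sum}
Let $\varphi_i:J_i\to A$ be any family of homomorphisms of semi-abelian
varieties. Then there is a semi-abelian subvariety $B\subseteq A$ with
$$B(k)=\sum_i\varphi_i(J_i(k)),\qquad B(k)[l]=\sum_i\varphi_i(J_i(k)[l]).$$
\end{lemma}

\begin{proof}
Choose a finite product $J$ of the $J_i$ whose image $B$ in $A$ has maximal
dimension. Then $B$ contains every $\varphi_i(J_i)$, which gives the first
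equality. By (B), the kernel $E$ of $J(k)\to B(k)$ has a divisible subgroup of
finite index, so $E\otimes\Lambda=0$. The exact Tor-sequence
$J(k)[l]\to B(k)[l]\to E\otimes\Lambda$ gives the second equality.
\end{proof}

\begin{corollary}\label{onto}
The map $a_X$ is surjective for every variety $X$.
\end{corollary}

\begin{proof}
Apply the lemma to the maps $\Alb_C\to\Alb_X$ for all morphisms from curves
$C\to X$. By (A), $u_X$ factors through $B$, so $B=\Alb_X$ by the universal
property. Now use that each $a_C$ is surjective.
\end{proof}

\subsection{Proper covers}
Let $f:Y\to X$ be a proper surjective morphism of varieties with $X$ normal,
and put $R=Y\times_XY$. The group
$$K=\ker\big(f_*:S_0(Y)\to S_0(X)\big)$$
is generated by the cycles $[y]-[y']$ with $(y,y')\in R(k)$. The next lemma
replaces \cite[Thm.~1.2]{geisser}, from which we borrow the use of the graph.

\begin{lemma}\label{kernel}
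The kernel of $f_*:\Alb_Y(k)\to\Alb_X(k)$ is contained in every closed
subgroup $N$ of $\Alb_Y(k)$ that contains the image of $K$.
\end{lemma}

\begin{proof}
Let $A=\Alb_Y/N$. The morphism $w:Y\to A$ induced by $u_Y$ is constant on the
points of each fiber of $f$. Hence the image $\Gamma\subseteq X\times A$ of
$(f,w)$ is a closed subvariety for which $\Gamma\to X$ is proper and bijective
on points. Thus $\Gamma\to X$ is finite and $k(\Gamma)/k(X)$ is purely
inseparable. Choose a power $q$ of $p$ with $k(\Gamma)^q\subseteq k(X)$; if
$p=0$, take $q=1$ and read Frobenius as the identity. Since $X$ is normal,
$\mathcal O_\Gamma^{\,q}\subseteq\mathcal O_X$, so the relative Frobenius
$\Gamma\to\Gamma^{(q)}$ factors through $X$. Therefore the composition of $w$
with the Frobenius $A\to A^{(q)}$ factors through $X$. By the universal
property, $\Alb_Y\to A\to A^{(q)}$ factors through $\Alb_X$. The lemma follows
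because $A\to A^{(q)}$ is injective on points.
\end{proof}

A morphism $h=(h_1,h_2):C_h\to R$ from a curve gives a map of complexes
$$d_h=h_{1*}-h_{2*}:S_*(C_h)\to S_*(Y),\qquad f_*d_h=0 .$$
We also write $d_h$ for the corresponding maps on homology and on albanese
varieties. Summing over all such $h$, we define
$$K^0=\sum_h d_h\big(S_0(C_h)^0\big)\subseteq K .$$
The following finiteness statement is the counterpart of
\cite[Prop.~3.2]{geisser}. The passage to a normal extension in its proof is a
standard device, used for instance in \cite[\S5]{sv}.

\begin{proposition}\label{finite}
The group $K/K^0$ is finite.
\end{proposition}

\begin{proof}
For $(y,y')\in R(k)$ let $c(y,y')$ be the class of $[y]-[y']$ in $K/K^0$.
The values of $c$ generate $K/K^0$, and
\begin{equation}\label{cocycle}
c(y,y'')=c(y,y')+c(y',y'').
\end{equation}
By (A) and the definition of $K^0$, the function $c$ is constant on each
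irreducible component of $R$, hence on each connected component.

Let $Y\to X'\to X$ be the Stein factorization of $f$. The map
$R\to X'\times_XX'$ is proper and surjective. Its fibers are connected, being
products of two fibers of $Y\to X'$. So $c$ descends to a function on the
points of $X'\times_XX'$. This function is locally constant, because it has
finitely many level sets, and these are closed by properness.

Choose a finite normal extension $L$ of $k(X)$ containing $k(X')$, and let
$X''$ be the normalization of $X$ in $L$. It surjects onto $X'$. Pulling back,
we obtain a locally constant function $c''$ on the points of $X''\times_XX''$
which satisfies \eqref{cocycle} and takes the same values as $c$.

For $\sigma$ in the finite group $G=\Aut(L/k(X))$, the value
$c_\sigma=c''(x,\sigma x)$ is independent of $x$, because $X''$ is connected.
By \eqref{cocycle},
$$c_{\sigma\tau}=c''(x,\tau x)+c''(\tau x,\sigma\tau x)=c_\tau+c_\sigma .$$
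Since $X$ is normal, $G$ acts transitively on the fibers of $X''\to X$
\cite[Thm.~9.3(iii)]{matsumura}, so every value of $c''$ is some $c_\sigma$.
Thus $\sigma\mapsto c_\sigma$ is a surjective homomorphism $G\to K/K^0$.
\end{proof}

\section{Rojtman's theorem}
We keep the morphism $f:Y\to X$ and the notation of the previous section.

\begin{proposition}\label{lift}
The map $f_*:T(Y)\to T(X)$ is surjective.
\end{proposition}

\begin{proof}
Let $Z\subseteq X\times\Delta^1$ be a generator of $S_1(X)$. Choose a closed
point of the fiber of $Y\times\Delta^1$ over the generic point of $Z$, and let
$Z'$ be its closure in $Y\times\Delta^1$. Then $Z'$ is integral of dimension
$1$, and proper and dominant over $\Delta^1$, hence finite and surjective over
$\Delta^1$. Since $f_*[Z']$ is a positive multiple of $[Z]$, the cokernel of
$S_1(Y)\to S_1(X)$ is torsion. Hence
$S_1(Y)\otimes\Lambda\to S_1(X)\otimes\Lambda$ is surjective.

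Now lift a cycle $\gamma\in S_1(X)\otimes\Lambda$ to a chain
$\gamma'\in S_1(Y)\otimes\Lambda$. Then $\partial\gamma'$ comes from
$K\otimes\Lambda$, hence from $K^0\otimes\Lambda$ by Proposition \ref{finite}.
So it is a finite sum
$$\partial\gamma'=\sum_h d_h(z_h),\qquad z_h\in S_0(C_h)^0\otimes\Lambda .$$
By (C) we have $H_0^S(C_h,\Z)^0\otimes\Lambda=0$, so $z_h=\partial\delta_h$
with $\delta_h\in S_1(C_h)\otimes\Lambda$. The chain
$\gamma'-\sum_h d_h(\delta_h)$ is a cycle, and it maps to $\gamma$ because
$f_*d_h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
By Corollary \ref{onto}, it suffices to show that $a_X$ is injective.
Let $\bar K^0\subseteq\bar K$ be the images of $K^0\subseteq K$ in
$H_0^S(Y,\Z)^0$. The subgroup $\bar K^0$ is divisible by (C), and has finite
index by Proposition \ref{finite}. Hence
$$\bar K=\bar K^0\oplus F$$
for a finite group $F$. Apply Lemma \ref{sum} to the maps
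$d_h:\Alb_{C_h}\to\Alb_Y$. In view of (C), we obtain a semi-abelian subvariety
$B\subseteq\Alb_Y$ with
\begin{equation}\label{B}
B(k)=\alb_Y(\bar K^0),\qquad B(k)[l]=a_Y\Big(\sum_h d_hT(C_h)\Big).
\end{equation}
The group $N=\alb_Y(\bar K)=B(k)+\alb_Y(F)$ is a finite union of cosets of
$B(k)$, so it is closed. Since $F$ is torsion,
$N[l]=B(k)[l]+\alb_Y(F[l])$.

Let $t\in\ker a_X$, and lift it to $t'\in T(Y)$ by Proposition \ref{lift}.
Then $a_Y(t')\in N[l]$ by Lemma \ref{kernel}. By \eqref{B} and $f_*d_h=0$, we
can change the lift so that $a_Y(t')=\alb_Y(z)$ with $z\in F[l]$. By
hypothesis, $\beta_Y$ is bijective and $\alb_Y$ is injective on $l$-power
torsion. Thus $t'=\beta_Y^{-1}(z)$, and
$$t=f_*\beta_Y^{-1}(z),\qquad \beta_X(t)=f_*z=0,$$
where the last equality holds because $z\in\bar K$. The first formula shows
that $\ker a_X$ is finite. The second shows that
$\ker a_X=\ker\beta_X=H_1^S(X,\Z)\otimes\Lambda$, which is divisible.
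A finite divisible group is zero.
\end{proof}

It remains to recall the smooth case.

\begin{theorem}\label{smooth}
Let $Y$ be the complement of a strict normal crossings divisor in a smooth
projective variety $\bar Y$. Then $(R_l)$ holds for $Y$.
\end{theorem}

For $l\neq p$ this is the theorem of Spiess and Szamuely
\cite[Thm.~1.1]{ss}. Their proof shows that both $\beta_Y$ and the albanese
map on $l$-power torsion are bijective; see the paragraph after
\cite[Prop.~5.1]{ss}. The case $l=p$ is taken in \cite{geisser} from
\cite{gsuslin}, where resolution of singularities is assumed. We check in
Section \ref{ppart} that the given compactification makes this assumption
unnecessary.

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $X$ is a finite disjoint union of normal varieties, and the groups
in $(R_l)$ are the direct sums of those of the components. So we can assume
that $X$ is a variety. By de Jong \cite[Thm.~4.1]{dejong}, there is a proper
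surjective morphism $Y\to X$ with $Y$ as in Theorem \ref{smooth}. Now apply
Theorem \ref{descent}.
\end{proof}

\noindent{\bf Remark:} The non-normal counterexample of \cite[\S4]{geisser}
shows the role of Proposition \ref{finite}. There $Y$ is an elliptic curve, and
$X$ arises by identifying $0$ with a point $P$ of infinite order. In this case
$K^0=0$ and $K\cong\Z$, and the image $\Z P$ of $K$ in $\Alb_Y(k)$ is not closed.

\section{The $p$-part for smooth varieties}\label{ppart}
We prove Theorem \ref{smooth} for $l=p$ by comparing $Y$ with $\bar Y$. The
argument is that of \cite[\S3]{gsuslin}, with Gysin triangles in place of
cohomology with compact support.

For an object $M$ of Voevodsky's category $DM^{\rm eff}_-(k)$, let
$H_i(M)=\Hom(\Z[i],M)$. This is the homology of the sections of $M$ over
$\Spec k$; for the motive $M(V)$ of a smooth scheme $V$, these sections form
the complex $S_*(V)$. We use the following results, none of which depends on
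resolution of singularities. In (b)--(d), $W$ is a smooth projective variety of
dimension $w$.
\begin{itemize}
\item[(a)] If $E$ is a smooth divisor in a smooth scheme $V$, the cone of
$M(V-E)\to M(V)$ is $M(E)(1)[2]$ \cite[Thm.~15.15]{mvw}.
\item[(b)] For $n\geq0$,
$$H_i(M(W)(n))\cong H^{2w-i}(W,\Z(w+n))\cong\CH^{w+n}(W,i+2n).$$
The first isomorphism holds because $M(W)$ has the strong dual $M(W)(-w)[-2w]$
\cite[Prop.~2.18]{deglise} and the Tate twist is fully faithful
\cite{cancel}. The second is \cite[Thm.~19.1]{mvw}.
\item[(c)] On the Zariski site of $W$, we have
$\Z/p(m)\cong\Omega^m_{W,\log}[-m]$ \cite[\S8]{gl}. In particular, the groups
$H^j(W,\Z(m))$ are uniquely $p$-divisible for $m>w$.
\item[(d)] The albanese map $\CH_0(W)[p]\to\Alb_W(k)[p]$ is bijective
\cite{milne}, and $\CH^w(W,1)\otimes\Q_p/\Z_p=0$ (the smooth case of
\cite[Thm.~6.1]{gduality}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{smooth} for $l=p$]
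Let $\mathcal T$ be the triangulated subcategory generated by the $M(W)(n)$
with $W$ smooth and projective and $n\geq1$. It is stable under the Tate twist.
By (b), (c) and the five lemma, its objects have uniquely $p$-divisible
homology.

Write $\bar Y-Y=D_1\cup\dots\cup D_s$ with smooth divisors $D_i$ meeting
transversally. We claim that the cone of $M(Y)\to M(\bar Y)$ lies in
$\mathcal T$. We use induction on $s$, allowing $\bar Y$ and the $D_i$ to be
disconnected or empty; the case $s=0$ is trivial. Let
$V=\bar Y-\bigcup_{i<s}D_i$ and $E=V\cap D_s$. By induction, the cones of
$M(V)\to M(\bar Y)$ and $M(E)\to M(D_s)$ lie in $\mathcal T$. Since $M(D_s)(1)$
lies in $\mathcal T$, so does $M(E)(1)$, and by (a) so does the cone of
$M(Y)\to M(V)$. This proves the claim.

It follows that the cone of $S_*(Y)\to S_*(\bar Y)$ becomes acyclic after
tensoring with $\Q_p/\Z_p$, so $T(Y)\to T(\bar Y)$ is bijective. Since $\bar Y$
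is proper, $H_0^S(\bar Y,\Z)=\CH_0(\bar Y)$, and by (b) we have
$H_1^S(\bar Y,\Z)\cong\CH^{\dim Y}(\bar Y,1)$. Hence $a_{\bar Y}$ is bijective
by (d). By functoriality $a_Y$ is injective, and it is surjective by
Corollary \ref{onto}.
\end{proof}

\end{document}
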